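\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notations}[theorem]{Notations}
\numberwithin{equation}{section}

\renewcommand{\k}{\mathbf{k}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\surf}{\mathbf{S}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\per}{\operatorname{per}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\cHom}{\mathcal{H}om}
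\newcommand{\oInt}{\overrightarrow{\operatorname{Int}}}

\begin{document}
\title{Two flags for graded skew-gentle algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, over an arbitrary field, of the two main theorems of Qiu--Zhang--Zhou on a graded skew-gentle algebra $\Lambda$. In Part~\ref{part:1}, we attach two canonical flags to each minimal dg $\Lambda$-module and prove a splitting lemma for the maps that respect them. The classification of objects by admissible curves with local system follows. In Part~\ref{part:2}, the same lemma and an Euler characteristic compute the morphism spaces between arc objects, and we deduce the formula $\mathrm{Int}=\dim\Hom$ on the surface with binary. No theorem on clans, bushes or their morphisms is used.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\setlength\parindent{0pt}
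\setlength{\parskip}{5pt}

\section*{Introduction}

\subsection{Overall}
Let $\Lambda$ be a graded version of a skew-gentle algebra \cite{GP}. Qiu, Zhang and Zhou describe its perfect derived category by two theorems. The first \cite[Theorem~3.11]{QZZ} classifies the indecomposable minimal strictly perfect dg modules by curves with local system on a punctured surface. The second \cite[Theorem~4.11]{QZZ} replaces each puncture by a boundary circle, called a binary. It states that unknotted arcs correspond bijectively to arc objects, and that
\[
\oInt^\rho(\sigma,\tau)=\dim\Hom_{\per\Lambda}(X_\sigma,X_\tau[\rho]).
\]
We reprove both, for every field and every grading (Theorems~\ref{thm:1} and~\ref{thm:2}).

The proof in \cite{QZZ} passes through the triples of Burban--Drozd \cite{BD} to representations of a bush. It imports Deng's classification of these \cite{D} and Gei{\ss}'s basis of their morphisms \cite{G1}. The remaining morphisms are then found by a case analysis on a partially ordered set of lines in a bi-quiver.

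Here one statement of linear algebra does this work. A minimal dg module amounts to a graded vector space with two operators: a differential $d$, which records the polygons of the surface, and an operator $\eps$, which records how they are glued. The space carries two canonical flags. The splitting lemma (Proposition~\ref{prop:split}) concerns the maps that respect both flags and vanish on the associated graded space. It says that each of them is a sum of two such maps, one compatible with $d$ and one with $\eps$. For a module and its associated graded module, this gives the classification. For two arc objects, it turns the dimension of a kernel into an Euler characteristic.

\subsection{Clans and functorial filtrations}
The flags are functorial filtrations, an idea due to Gelfand--Ponomarev \cite{GeP} and developed for string algebras in \cite{BR}. Crawley-Boevey \cite{CB} applied it to clans over fields with at least three elements; see \cite{Bo,D} for arbitrary fields and \cite{Ha} for idempotent special loops. Versions for complexes over gentle algebras appear in \cite{BT,HKK}. Our description of dg modules is the gluing of \cite{BD} written in coordinates, and our overlaps are close relatives of the lines of \cite{G1}. For modules over skew-gentle algebras in characteristic different from $2$, a more convenient basis of morphisms is given in \cite{G2}. What we add is the splitting lemma and its use for objects and morphisms at once.

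\subsection{Surface models}
For gentle algebras, the models by curves go back to \cite{HKK,OPS}. Computing morphisms one polygon at a time is in the spirit of \cite{Ch}. Punctures are treated as orbifold points in \cite{AB,A,LSV,CK,AP,BSW}, and binaries have recently been used for weighted projective lines in \cite{CFQZ}. We use the orbifold only for topology. In particular we never use the skew-group description of $\Lambda$, which fails in characteristic $2$. Lemma~\ref{lem:geo} is essentially the uniqueness of kink-free curves proved in \cite{GL}; see also \cite{G2,Ha}. We include a short proof by a maximum principle.

\subsection{Contents}
Part~\ref{part:1} concerns objects.
\begin{itemize}
\item In \S\ref{sec:set}, we fix the surface, the algebra and the curves.
\item In \S\ref{sec:flags}, we construct the flags and prove the splitting lemma.
\item In \S\ref{sec:class}, we classify the indecomposable objects.
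\end{itemize}
Part~\ref{part:2} concerns morphisms.
\begin{itemize}
\item In \S\ref{sec:bin}, we put coordinates on the binaries and state the formula.
\item In \S\ref{sec:mor}, we count morphisms by overlaps.
\item In \S\ref{sec:int}, we count intersections by the same overlaps.
\end{itemize}
Appendix~\ref{app} proves Lemma~\ref{lem:geo}.

\subsection*{Conventions}
The field $\k$ is arbitrary and modules are finite-dimensional right modules. Angles are measured in units of $\pi$. From \cite{QZZ} we take only definitions, and we drop the tildes that denote gradings there. Besides basic facts on dg modules, curves and the hyperbolic plane, we quote two results: the normal form of a filtered complex \cite{Ba} and, for non-positive $\Lambda$ only, the existence of minimal models \cite{KY}. Each is stated where it is used.

\part{Classification of objects via flags}\label{part:1}

\section{Graded skew-gentle algebras and admissible curves}\label{sec:set}

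\subsection{Graded surfaces and chords}\label{ss:surf}
We recall the setting of \cite[\S1]{QZZ} in coordinates. Let $\surf$ be a compact oriented surface with non-empty boundary, open marked points $\M\subset\partial\surf$, closed marked points $\Y$ and punctures $\P$. Let $\lambda$ be a line field on $\surf^\circ=\surf\setminus(\partial\surf\cup\Y\cup\P)$ with winding number one around each puncture.

A \emph{grading} of a curve is a continuous choice of its \emph{phase} $\phi\in\mathbb R$, the anticlockwise angle from $\lambda$ to the tangent line. The shift $[1]$ lowers the phase by $1$. An \emph{oriented intersection} from $c_1$ to $c_2$ is an interior crossing, or a common endpoint on the boundary at which the angle from $c_1$ to $c_2$ is clockwise. Its \emph{index} is $\lceil\phi_2-\phi_1\rceil$. The index does not change when the intersection is moved by a homotopy.

Fix a full formal closed arc system $\mathbf A^*$. Its graded arcs cut $\surf$ into once-punctured monogons and polygons $D_i$. The edges of $D_i$ are $(i,0),\dots,(i,m_i)$ in anticlockwise order, where $(i,0)$ lies on $\partial\surf$ and contains one point of $\M$. Put $\Omega=\{(i,j)\mid j\ge1\}$. An edge $h\in\Omega$ is \emph{special} if it borders a monogon, and then we put $h^*=h$. Otherwise it is \emph{ordinary}, and $h^*\in\Omega$ is the edge glued to it.

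Draw $D_i$ as the upper half-plane, with vertical line field and with its marked point at infinity. The edges $(i,1),\dots,(i,m_i)$ are consecutive intervals of the real axis, from left to right. A \emph{chord} is a semicircle joining two of these intervals, or a vertical half-line joining one of them to the marked point. An end $x$ of a graded chord on an edge in $\Omega$ has integral phase, called its \emph{degree} $|x|$. The degree of the left end of a semicircle exceeds that of its right end by $1$.

Define $\chi(h)\in\ZZ$ so that the arc of $\mathbf A^*$ along $h$ has phase $-\chi(h)-\frac12$. The index from a chord to this arc at $x$ is then $-|x|-\chi(h)$. Hence $|x|+\chi(h)$ is unchanged when a curve leaves through $h$ and re-enters through $h^*$. For a simple passage around a puncture, this is exactly the condition on the winding number.

\subsection{The algebra}
Let $H_i$ be the algebra of block upper triangular matrices with blocks indexed by $(i,1),\dots,(i,m_i)$. The diagonal block at $h$ has size $2$ if $h$ is special and size $1$ otherwise. The block $(h,h')$ has degree $\chi(h')-\chi(h)$. The graded skew-gentle algebra $\Lambda\subset\prod_iH_i$ consists of the elements whose diagonal blocks agree at $h$ and $h^*$ for ordinary $h$, and are diagonal matrices for special $h$. Its standard primitive idempotents $z$ correspond to the ordinary pairs $\{h,h^*\}$ and to two symbols $h^\pm$ for each special $h$.

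Call a dg $\Lambda$-module \emph{minimal} if it is a finite sum of shifted modules $z\Lambda[r]$ with a differential whose entries lie in the radical. It is \emph{strictly perfect} if the summands can be chosen and ordered so that the differential is strictly upper triangular. The minimal strictly perfect modules form a full subcategory $\per^s\Lambda\subset\per\Lambda$, in which morphisms are given by $H^0\cHom_\Lambda$ \cite{Ke}.

\subsection{Admissible curves}
A \emph{curve} is an arc with ends in $\M\cup\P$ or a gradable closed curve. It is taken up to reversal and homotopy in $\surf^\circ$, and is not null-homotopic. Let $\Gamma$ be the quotient of $\pi_1(\surf^\circ)$ by the squares of the loops around punctures. The \emph{completion} of an arc between punctures is the closed curve that runs around it.

\begin{definition}
A curve is \emph{admissible} if the following hold.
\begin{itemize}
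\item[(A1)] In minimal position, no self-intersection (interior or at the endpoints) cuts out a once-punctured monogon. Monogons are understood up to homotopy.
\item[(A2)] If it is an arc between punctures, its completion is not a proper power in $\Gamma$.
\item[(A3)] If it is closed, it is neither a proper power in $\Gamma$ nor a completion.
\end{itemize}
For a closed curve $\gamma$ put $A_\gamma=\k[T^{\pm1}]$. For an arc, let $A_\gamma$ be freely generated by one idempotent for each end in $\P$. A \emph{local system} on $\gamma$ is an isoclass of indecomposable $A_\gamma$-modules.
\end{definition}

Shrink each monogon onto a segment from its vertex to its puncture, so that special edges are folded in two. Realise $D_i$ as a region of the hyperbolic plane $\HH$ bounded by $m_i$ geodesics with disjoint closures. Its marked point is an ideal point between the last geodesic and the first. Glue $h$ to $h^*$ isometrically, by a half-turn if $h$ is special. The result is a complete orbifold $\HH/\Gamma$ whose cone points are the punctures. Copies of the $D_i$ tile $\HH$ in the pattern of a tree. We also call the centres of the half-turns in $\Gamma$ cone points.

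\begin{notations}
A \emph{ray} from $h\in\Omega$ is a sequence $(h_1,h_2,\dots)$ of edges, where $h_1\ne h$ lies in the polygon of $h$ and $h_{k+1}\neq h_k^*$ lies in the polygon of $h_k^*$. It stops if it reaches an edge $(i,0)$, and is infinite otherwise. Seen from $(i,j)$, the other edges of $D_i$ are ordered from left to right by
\[
(i,j-1)<\dots<(i,1)<(i,0)<(i,m_i)<\dots<(i,j+1).
\]
Order the set $\cR_h$ of rays from $h$ lexicographically. The symbols $\le_n$, $<_n$, $=_n$ compare only the first $n$ terms.
\end{notations}

A ray determines an ideal point beyond a lift of $h$, and the order of rays is the left-to-right order of these points. A \emph{port} is a tuple $p=(h,r,a,b)$ with $h\in\Omega$, $r\in\ZZ$, $a\in\cR_h$ and $b\in\cR_{h^*}$. Up to $\Gamma$, it is a graded geodesic $L\subset\HH$ with ends $a$ and $b$, together with one side of a tile edge crossed by $L$. Here $r$ is the degree on that side. We call such geodesics \emph{lines}. Two moves run along $L$:
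\[
p^*=(h^*,\,r+\chi(h)-\chi(h^*),\,b,\,a),\qquad
p'=(h_1,\,r\pm1,\,hb,\,c)\quad\text{if }a=h_1c\text{ with }h_1\in\Omega .
\]
The sign is $+$ when $h_1$ is to the left of $h$ on the real axis. The first move crosses the edge, and the second follows a chord.

The classes of ports under these moves are the $\Gamma$-orbits of graded lines. A class is finite exactly when both ends of $L$ are marked points, or $L$ is periodic as a graded line. The stabiliser of $L$ is then trivial, of order two, infinite dihedral or infinite cyclic. Accordingly, the quotient of $L$ is a geodesic arc with $0$, $1$ or $2$ ends in $\P$, or a primitive closed geodesic. It has no cone point in its interior. Call these quotients \emph{geodesic curves}.

\begin{lemma}\label{lem:geo}
Geodesic curves are admissible, and each admissible curve is homotopic to exactly one of them. Thus graded admissible curves correspond bijectively to finite classes of ports.
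\end{lemma}

\begin{proof}
See Appendix~\ref{app}.
\end{proof}

The ports of a curve are the ends of its chords on edges in $\Omega$. An end at a puncture gives a port with $p^*=p$. A passage around a puncture gives two ports on a special edge: the left one $p_+$, with $a<b$, and the right one $p_-=p_+^*$.

\section{Minimal dg modules and their flags}\label{sec:flags}

\subsection{Linear data}

\begin{definition}
A \emph{datum} is a finite-dimensional graded vector space $V=\bigoplus_{h\in\Omega}V_h$ with the following operators.
\begin{itemize}
\item For ordinary $h$, mutually inverse maps $\eps\colon V_h\to V_{h^*}$ of degree $\chi(h)-\chi(h^*)$.
\item For special $h$, an idempotent $\eps\colon V_h\to V_h$ of degree $0$.
\item A differential $d$ of degree $1$ with $dV_{(i,j)}\subset\bigoplus_{k<j}V_{(i,k)}$.
\end{itemize}
For two data $V,W$, let $\cT(V,W)$ be the complex of \emph{triangular} maps, that is, of maps with $fV_{(i,j)}\subset\bigoplus_{k\le j}W_{(i,k)}$. Write $\bar f$ for the diagonal part of $f$.
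\end{definition}

Coboundaries in $\cT(V,W)$ have diagonal part zero, and $f$ is invertible if and only if $\bar f$ is.

\begin{lemma}\label{lem:data}
Minimal dg $\Lambda$-modules are equivalent to data, with
\[
\cHom_\Lambda(V,W)=\{f\in\cT(V,W)\mid \bar f\eps=\eps\bar f\}.
\]
\end{lemma}

\begin{proof}
Write the module as $\bigoplus_zU_z\otimes z\Lambda$ with graded vector spaces $U_z$. For ordinary $h$, put $V_h=U_{\{h,h^*\}}[\chi(h)]$ and let $\eps$ be the identity of $U_{\{h,h^*\}}$. For special $h$, put $V_h=(U_{h^+}\oplus U_{h^-})[\chi(h)]$ and let $\eps$ project onto the first summand. A $\Lambda$-linear map is a matrix over $\Lambda$. Its radical part is an arbitrary strictly triangular map, and the rest is an arbitrary diagonal map commuting with $\eps$.
\end{proof}

\begin{construction}\label{cons:X}
Let $\gamma$ be a graded admissible curve and $N$ an $A_\gamma$-module. The datum $X(\gamma,N)$ has a copy $N_p$ of $N$, in degree $r$ on the edge $h$, for each port $p=(h,r,a,b)$ of $\gamma$.
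\begin{itemize}
\item $d$ maps the copy at the right end of each semicircle identically to the copy at its left end, and vanishes elsewhere. If $\gamma$ is closed, it acts by $T$ on one chosen semicircle instead.
\item On an ordinary edge, $\eps$ is the identity $N_p\to N_{p^*}$.
\item At a passage, $\eps$ maps both $N_{p_-}$ and $N_{p_+}$ identically to $N_{p_+}$.
\item At an end in $\P$, $\eps$ is the corresponding idempotent of $A_\gamma$.
\end{itemize}
If $\gamma$ is an arc and $\dim N=1$, then $X(\gamma,N)$ is an \emph{arc object}. Such an $N$ is a choice of a \emph{tag} at each end in $\P$: the tag is $+$ if $\eps=1$ and $-$ if $\eps=0$.
\end{construction}

\begin{remark}\label{rmk:same}
These are the arc objects of \cite{QZZ}. At a passage let $u_\pm$ span $U_{h^\pm}$. Then our left and right basis vectors are $u_+$ and $u_++u_-$, which is the gluing prescribed in \cite[Construction~2.12]{QZZ}. These two vectors and their dual covectors $(1,-1)$ and $(0,1)$ also give the matrices $f^{in}$ and $f^{out}$ in the dg module of \cite[Construction~5.19]{QZZ}.
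\end{remark}

\subsection{Two normal forms}

\begin{notations}
For data $V,W$, let $E$ be the space of diagonal maps $V\to W$ of degree $0$. Let $E_d\subset E$ consist of the diagonal parts of triangular chain maps, and $E_\eps\subset E$ of the maps commuting with $\eps$. By Lemma~\ref{lem:data}, $E_d\cap E_\eps$ consists of the diagonal parts of dg morphisms.

Bases are always unions of homogeneous bases of the spaces $V_h$. A \emph{node} is a pair $(x,y)$ of basis vectors of $V$ and $W$ on the same edge, and $e_{xy}$ is the matrix unit $x\mapsto y$. In Part~\ref{part:1} we only use nodes with $|x|=|y|$.
\end{notations}

A \emph{flag} on $V$ is a function $\alpha$ from the non-zero homogeneous vectors of each $V_h$ to a totally ordered set. It must be invariant under scaling and satisfy $\alpha(v+w)\ge\min(\alpha(v),\alpha(w))$. A basis is \emph{adapted} if $\alpha(\sum c_xx)=\min\{\alpha(x)\mid c_x\ne0\}$. Any two flags have a common adapted basis, and any labelling of a basis defines a flag. Below, $\alpha$ has values in $\cR_h$ on $V_h$, and $\beta$ has values in $\cR_{h^*}$ on $V_h$.

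Call a basis a \emph{$d$-basis} if, after conjugation by some $g\in\cT^0(V,V)$ with $\bar g=1$, the differential matches some basis vectors in disjoint pairs and kills the others. Such a conjugation changes neither $E_d$ nor the isoclass of the datum. We write $x'$ for the partner of $x$, in either direction. Each pair, and each unmatched vector, is a graded chord. Let $\omega(x)$ be the edge at the other end of the chord of $x$; it is $(i,0)$ if $x$ is unmatched.

Call a basis adapted to $\alpha$ an \emph{$\eps$-basis} if it has an involution $x\mapsto x^*$ as follows. On ordinary edges, $x^*=\eps x$. On special edges each orbit, or \emph{block}, is of one of two kinds:
\begin{itemize}
\item a singleton $\{x\}$ with $\eps x=x$ (tag $+$) or $\eps x=0$ (tag $-$);
\item a pair $\{x_+,x_-\}$ with $\eps x_-=x_+$ and $\alpha(x_+)<\alpha(x_-)$.
\end{itemize}

\begin{lemma}\label{lem:bases}
Every flag $\beta$ has an adapted $d$-basis, and every flag $\alpha$ has an $\eps$-basis.
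\end{lemma}

\begin{proof}
A finite-dimensional filtered complex has a homogeneous basis, adapted to the filtration, in which the differential is a matching \cite{Ba}. Apply this to $\bigoplus_jV_{(i,j)}$, filtered by $j$ and then by $\beta$. The steps are subcomplexes because $d$ lowers $j$. The leading terms of the resulting basis form the required $d$-basis.

For an ordinary pair $\{h,h^*\}$, take a basis of $V_h$ adapted to $\alpha$ and $\alpha\circ\eps$, together with its image under $\eps$. On a special edge we use the familiar description of $GL_p\times GL_q$-orbits of flags (cf.\ \cite{MO}), whose proof is short. Work in one degree, and refine the subspaces $\{\alpha\ge a\}$ to a complete flag $\k v=U_1\subset U_2\subset\cdots$. It suffices to find a projection onto $\k v+\k\eps v$ that commutes with $\eps$ and preserves every $U_l$, and then to apply induction to its kernel.

If $v$ is an eigenvector, any projection commuting with $\eps$ will do. Otherwise let $U_k$ be the largest member not containing $\eps v$. Choose a linear form $\varphi$ with $\varphi(U_k)=0$ and $\varphi(\eps v)=1$. Then $\ker\varphi\cap\ker\varphi\eps$ is an $\eps$-stable complement of $\k v+\k\eps v$. The projection along it preserves $\varphi$, so it maps $U_k$ into $\k v$, as required. Put $x_-=v$ and $x_+=\eps v$. If these have the same value of $\alpha$, use the singletons $\eps v$ and $v-\eps v$ instead.
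\end{proof}

\begin{definition}\label{def:join}
In $d$-bases, a node $(x,y)$ is \emph{$d$-joined} to $(x',y')$ if $\omega(x)=\omega(y)\in\Omega$. Otherwise it is a \emph{$d$-end}, which is \emph{free} if $\omega(x)\le\omega(y)$.

In $\eps$-bases, a node $(x,y)$ is \emph{$\eps$-joined} to $(x^*,y^*)$ if this is a different node. Otherwise it is an \emph{$\eps$-end}, which is \emph{free} if the two tags agree.

An end that is not free is \emph{blocked}.
\end{definition}

\begin{lemma}\label{lem:local}
\begin{enumerate}
\item In $d$-bases, $E_d$ has a basis consisting of $e_{xy}+e_{x'y'}$ for each $d$-join and $e_{xy}$ for each free $d$-end.
\item The dimension of $\ker(H^0\cT(V,W)\to E_d)$ is the number of oriented intersections of index $0$ from a chord of $V$ to a chord of $W$ having no edge of $\Omega$ in common with it.
\item In $\eps$-bases, $E_\eps$ has a basis with one element for each $\eps$-join and each free $\eps$-end. It is $e_{xy}+e_{x^*y^*}$ for a join on ordinary edges and $e_{xy}$ for a free end. The other elements are as follows.
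\[
\begin{array}{l|l}
\text{join}&\text{element}\\\hline
(x_+,y_+),\ (x_-,y_-)&e_{x_+y_+}+e_{x_-y_-}\\
(x_-,y_+),\ (x_+,y_-)&e_{x_-y_+}+e_{x_+y_+}\\
(x,y_+),\ (x,y_-)&e_{xy_+}\text{ for tag }+,\quad e_{xy_+}-e_{xy_-}\text{ for tag }-\\
(x_-,y),\ (x_+,y)&e_{x_-y}+e_{x_+y}\text{ for tag }+,\quad e_{x_-y}\text{ for tag }-
\end{array}
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The complex $\cT(V,W)$ is a direct sum over pairs of chords in a common polygon $D_i$. Let the first chord have ends $x_1,x_2$ on the edges numbered $j_1<j_2$, and the second have ends $y_3,y_4$ on the edges $j_3<j_4$. Omit $x_1$ if $j_1=0$, and $y_3$ if $j_3=0$. The summand is spanned by the triangular maps among the terms of
\[
e_{x_1y_4}\ \longrightarrow\ e_{x_1y_3},\ e_{x_2y_4}\ \longrightarrow\ e_{x_2y_3},
\]
and all coefficients of the differential are $\pm1$. So it is acyclic except in two cases, where its cohomology has dimension one:
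\[
j_3\le j_1<j_4\le j_2,\ \text{with class }e_{x_1y_3}\pm e_{x_2y_4};\qquad
j_1<j_3\le j_2<j_4,\ \text{with class }e_{x_2y_3}.
\]
The sign is $+$ in degree $0$. If the chords have ends $x,y$ on a common edge, these inequalities say that $\omega(x)\le\omega(y)$, and the class has non-zero diagonal part. This gives (1).

If there is no such edge, the diagonal part is zero. The inequalities then say that the chords cross, or that they meet at the marked point with a clockwise angle from the first to the second. At the intersection the phases are $|x_2|+\vartheta$ and $|y_4|+\vartheta'$, where $\vartheta,\vartheta'$ are the angles through which the chords have turned since $x_2$ and $y_4$. We have $0<\vartheta-\vartheta'<1$ in the first case (bend the half-lines slightly so that they meet), and $0<\vartheta'-\vartheta<1$ in the second. So the index is $|y_4|-|x_2|$ or $|y_3|-|x_2|$ respectively, which is the degree of the class. This gives (2).

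For (3), a map commuting with $\eps$ may send $x_-$ anywhere and is then determined on $x_+$. It sends a singleton into the eigenspace of the same tag.
\end{proof}

\subsection{The canonical flags}
Each flag now produces one of the other kind. From $\beta$ and an adapted $d$-basis, define $\alpha$ by
\begin{equation}\label{eq:alpha}
\alpha(x)=\omega(x)\,\beta(x')\ \text{ if $x$ is matched},\qquad \alpha(x)=\omega(x)\ \text{ otherwise}.
\end{equation}
From $\alpha$ and an $\eps$-basis, define $\beta$ by
\begin{equation}\label{eq:beta}
\beta(x)=\alpha(x^*).
\end{equation}
Say that $f\in E$ \emph{respects $\alpha$ at depth $n$} if $\alpha(v)\le_n\alpha(fv)$ whenever $fv\ne0$. Say that it \emph{raises $\alpha$ at depth $n$} if $\alpha(v)<_n\alpha(fv)$ whenever $fv\neq0$. In adapted bases, these conditions can be tested on the nodes in the support of $f$. We use the same words for $\beta$.

\begin{proposition}\label{prop:flags}
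Each datum has a unique pair of flags $(\alpha,\beta)$ that satisfies \eqref{eq:alpha} in some $d$-basis and \eqref{eq:beta} in some $\eps$-basis. Every $f\in E_d\cap E_\eps$ respects both flags at all depths.
\end{proposition}

\begin{proof}
We first make two observations, for arbitrary flags on $V$ and $W$.

(i) If $f\in E_d$ respects $\beta$ at depth $n$, then it respects the flag \eqref{eq:alpha} at depth $n+1$. Indeed, by Lemma~\ref{lem:local}(1), a node in its support is a free $d$-end or is $d$-joined to another node in its support.

(ii) If $f\in E_\eps$ respects $\alpha$ at depth $n$, then it respects the flag \eqref{eq:beta} at depth $n$. Indeed, let $I$ be an upward closed set of rays and let $U$ be the subspace $\{\alpha\in I\}$. Checking one block at a time gives
\[
\{\beta\in I\}=\eps U+(U\cap\ker\eps).
\]

Now start from any flag $\alpha_0$ on $V$, and obtain $\alpha_{n+1}$ from $\alpha_n$ by applying \eqref{eq:beta} and then \eqref{eq:alpha}. Apply (ii) and (i) to the identity of $V$. They show that flags which agree at depth $n$ are sent to flags which agree at depth $n+1$, whatever bases are chosen. So the $\alpha_n$ converge term by term to a flag, and this flag is the unique fixed point. The last claim follows from (i) and (ii) by induction on the depth.
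\end{proof}

From now on $\alpha,\beta$ are these canonical flags, and $d$-bases and $\eps$-bases are as in the proposition. Both kinds of basis are adapted to both flags. A basis vector $x\in V_h$ has the port $p=(h,|x|,\alpha(x),\beta(x))$. Then $x'$ has the port $p'$ in a $d$-basis, and $x^*$ has the port $p^*$ in an $\eps$-basis. By uniqueness, the vectors of $N_p\subset X(\gamma,N)$ have the port $p$.

\subsection{The splitting lemma}
A node $(x,y)$ is \emph{good} if $\alpha(x)\le\alpha(y)$ and $\beta(x)\le\beta(y)$. A good node is \emph{tied} if both are equalities, and \emph{strict} otherwise. By \eqref{eq:alpha} and \eqref{eq:beta}, joined nodes are of the same type, so these words apply to joins as well.

Let $E^{\le}$ and $E^<$ be the spans of the good nodes and of the strict nodes. Let $E^\alpha_n$ and $E^\beta_n$ consist of the maps in $E^\le$ that raise $\alpha$, respectively $\beta$, at depth $n$. Then $E^\le$ is the space of maps respecting both flags, and $E^<=E^\alpha_n+E^\beta_n$ for large $n$. So none of these spaces depends on the adapted bases. Put $E_d^<=E_d\cap E^<$ and $E_\eps^<=E_\eps\cap E^<$.

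\begin{lemma}\label{lem:type}
Let $\bullet$ be $d$ or $\eps$. The basis elements of Lemma~\ref{lem:local} that belong to strict joins and ends span $E^<_\bullet$. Those that belong to tied joins and ends are supported on tied nodes. Together they span $E_\bullet\cap E^\le$.
\end{lemma}

\begin{proof}
Each element is supported on its own join or end, except for $e_{x_-y_+}+e_{x_+y_+}$. This is the only element that involves the node $(x_-,y_+)$. If that node is good, then
\begin{equation}\label{eq:chain}
\alpha(x_+)<\alpha(x_-)\le\alpha(y_+)<\alpha(y_-),
\end{equation}
so all four nodes of the two blocks are strict.
\end{proof}

\begin{proposition}[Splitting lemma]\label{prop:split}
For any two data,
\[
\boxed{E^<=E_d^<+E_\eps^<.}
\]
\end{proposition}

\begin{proof}
Since $E_0^\alpha=0$, it suffices to prove
\[
E^\alpha_{n+1}\subset E_d^<+E^\beta_n\qquad\text{and}\qquad E^\beta_n\subset E_\eps^<+E^\alpha_n .
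\]
For the first inclusion use $d$-bases, and let $(x,y)$ be a good node with $\alpha(x)<_{n+1}\alpha(y)$. If it is a $d$-end, it is free and $e_{xy}\in E_d^<$. Otherwise $e_{xy}+e_{x'y'}\in E_d^<$, and $e_{x'y'}\in E_n^\beta$ by \eqref{eq:alpha}.

For the second use $\eps$-bases, and let $(x,y)$ be a good node with $\beta(x)<_n\beta(y)$. Then $\alpha(x^*)<_n\alpha(y^*)$, so $e_{x^*y^*}\in E^\alpha_n$. There are three cases.
\begin{itemize}
\item The edge is special, $x$ is not of the form $x_-$, and $y$ is not of the form $y_+$. Then $\alpha(x)\le\alpha(x^*)<_n\alpha(y^*)\le\alpha(y)$, so $e_{xy}\in E^\alpha_n$.
\item The node is $(x_-,y_+)$. The outer terms of \eqref{eq:chain} differ at depth $n$. Hence $\alpha(x_+)<_n\alpha(y_+)$ or $\alpha(x_-)<_n\alpha(y_-)$, that is, $e_{x_+y_+}$ or $e_{x_-y_-}$ lies in $E_n^\alpha$. Both $e_{x_-y_+}+e_{x_+y_+}$ and $e_{x_-y_+}-e_{x_-y_-}$ lie in $E^<_\eps$, and the claim follows.
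\item In every other case, Lemma~\ref{lem:local}(3) lists an element $e_{xy}+c\,e_{x^*y^*}$ of $E_\eps^<$, with $c\in\{0,\pm1\}$.\qedhere
\end{itemize}
\end{proof}

\section{Indecomposables in the perfect derived category}\label{sec:class}

Call a closed admissible curve \emph{one-way} if, in every polygon it traverses, the marked point lies on the same side of it.

\begin{theorem}\label{thm:1}
The assignment
\[
\boxed{(\gamma,N)\longmapsto X(\gamma,N)}
\]
is a bijection from the graded admissible curves with local system to the isoclasses of indecomposable minimal dg $\Lambda$-modules. Moreover:
\begin{enumerate}
\item $X(\gamma,N)$ is strictly perfect if and only if $\gamma$ is not one-way. These pairs correspond bijectively to the isoclasses of indecomposable objects in $\per^s\Lambda$.
\item If $\Lambda$ is non-positive, the assignment is a bijection from all graded admissible curves with local system to the isoclasses of indecomposable objects in $\per\Lambda$.
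\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Existence of a decomposition.} Let $V$ be a datum, with $d$ conjugated so that it is a matching in a $d$-basis. Grouping this basis by ports gives a decomposition $V=\bigoplus_pV_p$. An $\eps$-basis gives a second such decomposition. Both split the same pair of flags, so there is a map $u\in1+E^<(V,V)$ that carries the second to the first.

Let $V^\circ$ be $V$ with $\eps$ replaced by $u\eps u^{-1}$. It has the same flags, since $u$ preserves them. For the pair $(V,V^\circ)$ we have $1\in E_d$ and $u\in E_\eps$. By Proposition~\ref{prop:split}, $u-1=f+g$ with $f\in E_d^<$ and $g\in E_\eps^<$. Then
\[
1+f=u-g\in E_d\cap E_\eps ,
\]
and this map is invertible because $f$ is nilpotent. Hence $V\cong V^\circ$.

In $V^\circ$, both operators are in normal form for the one decomposition $\bigoplus V_p$. Thus $d$ identifies $V_p$ with $V_{p'}$. Also $\eps$ identifies $V_p$ with $V_{p^*}$ if $p\neq p^*$, and is an idempotent of $V_p$ if $p=p^*$. So $V^\circ$ is a direct sum over classes of ports. These classes are finite, so they are graded admissible curves by Lemma~\ref{lem:geo}. Identifying the spaces $V_p$ along such a curve $\gamma$ exhibits its summand as $X(\gamma,N)$ for some $A_\gamma$-module $N$.

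\emph{Uniqueness and indecomposability.} The diagonal part of a morphism $X(\gamma,N)\to X(\gamma',N')$ lies in $E^\le$ by Proposition~\ref{prop:flags}. Taking its tied components $N_p\to N'_p$ is therefore compatible with composition. These components vanish if $\gamma\ne\gamma'$. If $\gamma=\gamma'$, they commute with $d$ and $\eps$ by Lemma~\ref{lem:type}, so they amount to an $A_\gamma$-linear map $N\to N'$. Hence an isomorphism forces $\gamma=\gamma'$ and $N\cong N'$. Moreover, $\End X(\gamma,N)\to\End_{A_\gamma}N$ is surjective with nilpotent kernel, so one ring is local exactly when the other is. This proves the first claim.

(1) The sets $\{p,p^*\}$ of ports of $\gamma$ are the vertices of a path or a cycle, whose edges are the semicircles of $\gamma$, oriented by $d$. Unless $\gamma$ is one-way there is no oriented cycle, and the summands can be ordered as required. If $\gamma$ is one-way, each of its ports has a ray that is smaller than the one-term ray $(i,0)$ from the same edge. Both rays of a port of $z\Lambda[r]$ have one term. By Proposition~\ref{prop:flags}, every morphism $z\Lambda[r]\to X(\gamma,N)$ then has diagonal part zero. This is impossible for a non-zero strictly perfect module, whose first summand is a dg submodule.

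Null-homotopic maps have diagonal part zero. So two minimal strictly perfect modules are isomorphic in $\per\Lambda$ exactly when they are isomorphic as dg modules, and the two endomorphism rings of such a module are local simultaneously.

(2) If $\Lambda$ is non-positive, the differential of a minimal module raises the degrees of generators, so the module is strictly perfect. Also, over a finite-dimensional non-positive dg algebra, every perfect object is isomorphic to a minimal strictly perfect module \cite[Lemma~4.2]{KY}. Now apply (1).
\end{proof}

\part{Classification of morphisms via overlaps}\label{part:2}

\section{Surfaces with binary}\label{sec:bin}

The \emph{surface with binary} is obtained by replacing each puncture $P$ with a boundary circle, the \emph{binary}, carrying one open marked point $m_P$. This point faces the vertex of the monogon around $P$. An arc on the new surface is \emph{admissible} if it becomes admissible when the binaries are shrunk. Its \emph{orbit} consists of the arcs obtained by applying even powers of the Dehn twists along binaries to its ends, independently of each other.

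\begin{construction}\label{cons:spiral}
Around a cone point use polar coordinates in which the tile edge is horizontal and the polygon lies above it. Take the line field to be vertical on both sides of the edge. It is then invariant under the half-turn, and degrees agree across the edge, as required in \S\ref{ss:surf}. Remove a small disc. In the quotient, polar angles are read modulo $1$, and $m_P$ lies at the integral angles.

An end $x$ of a graded geodesic arc $\gamma$ leaves the cone point at a polar angle in $(0,1)$. Let $\theta$ be this angle plus $|x|$, so that the phase is $\theta-\frac12$. In a collar of the binary, replace this end by a spiral whose polar angle runs linearly from an integer $\theta_0$ to $\theta$.
\end{construction}

The integers $\theta_0$, one for each end in $\P$, classify the graded arcs that shrink to $\gamma$. A Dehn twist changes $\theta_0$ by $1$, so an orbit is determined by $\gamma$ and the parities. The \emph{unknotted} arcs are those that do not wind around a binary. They have $\theta_0=|x|+1$ (leaving on the left, tag $+$) or $\theta_0=|x|$ (leaving on the right, tag $-$) at each such end. So each orbit contains one unknotted arc $\sigma$, and $\sigma$ amounts to a graded admissible arc with tags. Let $X_\sigma$ be the corresponding arc object. By Remark~\ref{rmk:same}, it is the module that \cite{QZZ} attaches to $\sigma$.

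\begin{definition}
For graded unknotted arcs $\sigma$ and $\tau$, let $\oInt^\rho(\sigma,\tau)$ be the least number of oriented intersections of index $\rho$ from an arc in the orbit of $\sigma$ to an arc in the orbit of $\tau$, the two arcs being in minimal position.
\end{definition}

We use the bigon criterion (cf.\ \cite[\S1.2]{FM}). Two arcs are in minimal position when their lifts to the universal cover meet at most once, endpoints included. The only exception is a pair of lifts with the same two endpoints, which then meet only there. In minimal position, the number of oriented intersections of a given index depends only on the graded homotopy classes.

\begin{theorem}\label{thm:2}
The map $\sigma\mapsto X_\sigma$ is a bijection from the graded unknotted arcs to the isoclasses of arc objects in $\per\Lambda$. For all $\sigma,\tau$ and all $\rho\in\ZZ$,
\[
\boxed{\oInt^\rho(\sigma,\tau)=\dim\Hom_{\per\Lambda}(X_\sigma,X_\tau[\rho]).}
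\]
\end{theorem}

The bijection follows from Theorem~\ref{thm:1}(1). The next two sections prove the formula.

\section{Morphisms in the perfect category}\label{sec:mor}

Put $V=X_\sigma$ and $W=X_\tau$. Their ports give bases that are both $d$-bases and $\eps$-bases. We now allow nodes $(x,y)$ of any \emph{degree} $|y|-|x|$. Joined nodes have the same degree.

\begin{definition}
An \emph{overlap} is a connected component of the graph formed by the nodes and their joins (Definition~\ref{def:join}). Let $F_\rho$ be the number of overlaps of degree $\rho$ with two free ends, and $B_\rho$ the number with two blocked ends. Let $C_\rho$ be the number of oriented intersections of index $\rho$ from a chord of $\sigma$ to a chord of $\tau$ having no edge of $\Omega$ in common with it.
\end{definition}

Applying the moves $'$ and $*$ alternately to a node spells out the rays of its two entries. So if $\alpha(x)\ne\alpha(y)$, the overlap has a $d$-end where the rays part, and this end is free exactly when $\alpha(x)<\alpha(y)$. The same holds for $\beta$. If both pairs of rays agree, then $\sigma$ and $\tau$ have the same underlying curve, and the overlap is a copy of its path of ports. In either case the overlap is a path with two ends. Moreover,
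\begin{equation}\label{eq:ends}
\text{a strict overlap has a free end, and an overlap that is not good has a blocked end.}
\end{equation}

\begin{proposition}\label{prop:hom}
We have
\[
\boxed{\dim\Hom_{\per\Lambda}(X_\sigma,X_\tau[\rho])=C_\rho+F_\rho+B_{\rho-1}.}
\]
\end{proposition}

\begin{proof}
The data $X_\tau[1]$ and $X_{\tau[1]}$ differ only in the sign of $d$. They are isomorphic, by changing signs alternately along the path of sets $\{p,p^*\}$. So we may assume $\rho=0$.

By Lemma~\ref{lem:data}, $\cHom_\Lambda(V,W)$ is a subcomplex of $\cT(V,W)$. The quotient has zero differential, and its degree $n$ part is $E/E_\eps$ for the pair $(V,W[n])$. The long exact sequence and Lemma~\ref{lem:local}(2) give
\[
\dim\Hom_{\per\Lambda}(V,W)=C_0+\dim(E_d\cap E_\eps)(V,W)+\dim\frac{E}{E_d+E_\eps}(V,W[-1]).
\]
It therefore suffices to show, for any two arc objects, that
\begin{equation}\label{eq:goal}
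\dim(E_d\cap E_\eps)=F_0\qquad\text{and}\qquad\dim E/(E_d+E_\eps)=B_0 .
\end{equation}

Let $O$ range over the overlaps of degree $0$, and let $f(O)$ be the number of free ends of $O$. A path has one join fewer than it has nodes. So Lemmas~\ref{lem:local} and~\ref{lem:type} give
\begin{align}
\dim E_d+\dim E_\eps-\dim E&=\sum_O(f(O)-1),\label{eq:euler}\\
\dim E^<_d+\dim E^<_\eps-\dim E^<&=\sum_{O\text{ strict}}(f(O)-1).\label{eq:euler2}
\end{align}
By Proposition~\ref{prop:flags} and Lemma~\ref{lem:type}, $E_d\cap E_\eps$ is the direct sum of $E_d^<\cap E_\eps^<$ and a part supported on tied nodes. By the splitting lemma, the first summand has dimension \eqref{eq:euler2}. By \eqref{eq:ends}, this is the number of strict overlaps with two free ends. The tied part consists of the functions on tied nodes that are constant on overlaps and vanish at blocked ends. Its dimension is the number of tied overlaps with two free ends. By \eqref{eq:ends}, no other overlap has two free ends. This proves the first equality of \eqref{eq:goal}. The second follows, because the right side of \eqref{eq:euler} is $F_0-B_0$.
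\end{proof}

\section{Intersections of unknotted arcs}\label{sec:int}

Represent arcs in the orbits of $\sigma$ and $\tau$ by geodesics and spirals, as in Construction~\ref{cons:spiral}. The collars are taken so small that only these spirals enter them. If the two geodesics coincide, push that of $\tau$ slightly to one of the two sides, keeping its ends in $\M$ fixed. Call the result a \emph{standard position}.

\subsection{Intersections near a binary}
Let $x$ and $y$ be ends of $\sigma$ and $\tau$ on the same binary, with parameters $(\theta_0,\theta)$ and $(\theta'_0,\theta')$. Then $\theta'-\theta\notin\ZZ$. Put
\[
\delta=|y|-|x|,\qquad k=\theta_0'-\theta_0,\qquad n=\lceil\theta'-\theta\rceil .
\]
Call the pair of ends \emph{forced} if $k\equiv n\pmod 2$. This does not depend on the representatives of the orbits.

\begin{lemma}\label{lem:collar}
\begin{enumerate}
\item A pair is forced in exactly two cases. Either the tags agree and $\sigma$ leaves the collar to the left of $\tau$, and then $n=\delta$. Or the tags differ and $\sigma$ leaves to the right, and then $n=\delta+1$.
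\item The spirals of a forced pair have an oriented intersection of index $n$.
\item The representatives can be chosen so that $n-2\le k\le n$ for all pairs at once. Then a forced pair has just one oriented intersection, and the other pairs have none.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $n=\delta$ if $\sigma$ leaves on the left, and $n=\delta+1$ otherwise. Also $k\equiv\delta\pmod2$ exactly when the tags agree. This gives (1).

The difference $u$ of the two polar angles runs linearly from $k$ to $\theta'-\theta$, and the spirals meet where $u\in\ZZ$. At such a point the phases differ by $u$ plus a number in $(-1,1)$ that has the sign of the slope of $u$. So the index is $u$ if $u$ decreases, and $u+1$ if it increases. The common endpoint $m_P$ counts only if $u$ decreases. The indices of the oriented intersections are therefore
\[
n,\dots,k\quad\text{if }k\ge n;\qquad\text{none}\quad\text{if }k=n-1;\qquad k+2,\dots,n\quad\text{if }k\le n-2 .
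\]
This gives (2) and the second sentence of (3).

Put $w=\theta-\theta_0$ and $w'=\theta'-\theta'_0$. The condition $n-2\le k\le n$ says that $-1<w'-w<2$. Each $w$ and each $w'$ can be changed by any even integer. As $\sigma$ has at most two ends on binaries, we may place its values $w$ in an interval $[w_1,w_1+1]$. Now place every $w'$ in $[w_1,w_1+2)$. Then $-1\le w'-w<2$, and $w'-w$ is not an integer.
\end{proof}

\subsection{Intersections in standard position}

\begin{lemma}\label{lem:count}
In every standard position, there are at least $C_\rho+F_\rho+B_{\rho-1}$ oriented intersections of index $\rho$ from $\sigma$ to $\tau$. Equality holds for a suitable side of pushing and the representatives of Lemma~\ref{lem:collar}(3).
\end{lemma}

\begin{proof}
We sort the intersections by the $\Gamma$-orbits of pairs $(L,L')$ of lines over $\sigma$ and $\tau$. Distinct lines meet at most once, counting marked points. A meeting at a cone point corresponds to a pair of ends on a binary. Any other meeting is a single intersection outside the collars.

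Pairs of lines that cross no common tile edge can meet only within one tile, and they contribute $C_\rho$. The other pairs correspond to the overlaps: the nodes of the overlap are the sides of the edges crossed by both lines, modulo the stabiliser of the pair. We must show that an overlap of degree $\delta$ contributes an intersection of index $\delta$ if both ends are free, one of index $\delta+1$ if both are blocked, and need contribute nothing otherwise.

\emph{(a) $L\ne L'$, and the overlap has two $d$-ends.} Look outwards at each end. The end is free if $L$ leaves to the left of $L'$ or both lines stop at the marked point, and it is blocked if $L$ leaves to the right. So with two free ends, the lines either cross, or meet at a marked point with a clockwise angle from $L$ to $L'$. Move a crossing by a homotopy to a common edge. At the intersection both curves are now nearly vertical, with $L$ leaning left of $L'$. The phase difference is slightly less than $\delta$, and the index is $\delta$. With two blocked ends, the lines cross with $L$ leaning right, and the index is $\delta+1$. With one end of each kind, the lines are disjoint or meet at a marked point with an anticlockwise angle.

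\emph{(b) $L\neq L'$, and the overlap has an $\eps$-end.} The lines cross at a cone point, and the other end of the overlap is a $d$-end at which they part. The $\eps$-end is free exactly when the tags agree. The $d$-end is free exactly when $\sigma$ leaves the collar on the left. Lemma~\ref{lem:collar} gives the claim.

\emph{(c) $L=L'$.} The two arcs run parallel. Looking away from the endpoint, $\sigma$ is on the left at one end and on the right at the other, and the side of pushing decides which. An end in $\M$ is free, and it gives an oriented intersection, of index $\delta$, exactly when $\sigma$ is on the left. So it behaves like a pair of ends with equal tags and $k=\delta$, and we treat it as such. Apply Lemma~\ref{lem:collar}(1) at both ends. If both are free, exactly one is forced, with index $\delta$. If both are blocked, exactly one is forced, with index $\delta+1$. If there is one of each kind, push $\tau$ so that $\sigma$ is on the left at the blocked end. Then neither is forced.
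\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
By Proposition~\ref{prop:hom} and Lemma~\ref{lem:count}, it remains to check two things: any two representatives have a standard position that is minimal, and the position giving equality in Lemma~\ref{lem:count} is minimal.

A bigon lifts to a null-homotopic loop in the complement of the discs in $\HH$. Distinct lines meet at most once. Two meetings in the same collar have different values of $u$, so the loop between them winds around the disc. Hence a bigon can only arise in case (c), with one corner at each end of the parallel arcs. Its winding numbers around the discs vanish only if $u=\delta$ at both corners.

If $k=\delta$ at both ends, the arcs are homotopic and their parallel lifts meet only at the endpoints, so the position is minimal. If $k\ne\delta$ at some end, push $\tau$ so that $\theta'-\theta-\delta$ has the sign of $k-\delta$ at that end. Then $u\ne\delta$ there, and the position is minimal. This proves the first point.

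Now suppose $n-2\le k\le n$ at both ends. At the end where $\sigma$ is on the left, $u$ attains $\delta$ only if $k=\delta$. At the other end it does so only if $k\in\{\delta-1,\delta\}$. So for non-homotopic arcs, a bigon requires a free end with $\sigma$ on the left and a blocked end with $\sigma$ on the right. The side chosen in case (c) excludes this.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:geo}}\label{app}

We first restate (A1). Put a curve $c$ in minimal position with respect to $\mathbf A^*$. It meets some polygon $D_i$, since it is gradable and not null-homotopic. Consider a passage through a monogon. In the universal cover of $\surf^\circ$, the lifts of the monogon's edge around one lifted puncture are indexed by $\ZZ$. A lift of $c$ enters through edge $0$ and leaves through some edge $l\neq0$. Its translate by the loop around the puncture uses the edges $1$ and $l+1$. A monogon as in (A1) is a meeting of two such lifts. They cross if $|l|\ge2$. If $|l|=1$, they run out together through one edge, as the two \emph{strands} of $c$ that leave the passage. So (A1) says:
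\begin{itemize}
\item[$(*)$] Every passage is simple, and its two strands run parallel until they part without crossing. In particular they do not reach a common endpoint while parallel.
\end{itemize}
(On a closed curve the strands always part, since an element of a free group other than $1$ is not conjugate to its inverse.)

A geodesic of $\HH$ that misses a cone point is disjoint, even at infinity, from its image under the half-turn. So geodesic curves satisfy $(*)$. They satisfy (A2) and (A3) by the description of their stabilisers. Homotopic geodesic curves have lifts with the same ends, so they coincide.

Conversely, let $c$ be admissible and lift it to $\HH$. The lift crosses a sequence of tile edges without backtracking. The geodesic with the same ends crosses the same edges; let $L$ be its line, oriented like $c$. Number consecutively the special edges that the lift crosses or ends on, and let $Q_k$ be their cone points. Put $s_k=1$ or $-1$ according as $Q_k$ is to the right or the left of $c$, and $s_k=0$ at an endpoint. Let $\eta_k$ be the hyperbolic sine of the signed distance from $L$ to $Q_k$, positive on the right. The edges and the signs $s_k$ determine the homotopy class of $c$. So we must show that $s_k\eta_k>0$ at every passage.

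The strands of passage $k$ lift to the forward half of $c$ and to the image of its backward half under the half-turn $q_k$ about $Q_k$. There are two cases.

(a) The strands part inside a tile. Then $L$ and $q_kL$ part there in the same order, and they are disjoint. By $(*)$, $c$ passes $Q_k$ on the same side as $L$, so $s_k\eta_k>0$.

(b) The strands part at a cone point $Q_{k+j}=q_kQ_{k-j}$ with $j>0$. Since they do not cross, $s_{k-j},s_{k+j}\in\{0,s_k\}$. In the hyperboloid model, $\eta$ is a linear form and $Q_k$ is the midpoint of $Q_{k-j}$ and $Q_{k+j}$. Hence
\begin{equation}\label{eq:mean}
\eta_{k-j}+\eta_{k+j}=\kappa\,\eta_k,\qquad\kappa=2\cosh\operatorname{dist}(Q_k,Q_{k+j})>2 .
\end{equation}

The numbers $s_k\eta_k$ take finitely many values. Suppose that the least one is negative, and attained at $k$. Then (b) holds, and by \eqref{eq:mean} one of $s_k\eta_{k\pm j}$ is smaller still. That index is not an endpoint, since $\eta$ vanishes at endpoints. So its sign is $s_k$, which contradicts minimality. Thus $s_k\eta_k\ge0$ for all $k$.

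Suppose finally that $\eta_k=0$ at a passage. Again (b) holds. The numbers $s_k\eta_{k\pm j}$ are non-negative with sum zero, so $L$ contains $Q_{k\pm j}$ as well as $Q_k$. Hence $L$ is periodic, and $c$ has no end in $\M$.

If $c$ is an arc, then $Q_k$ lies on $L$ strictly between its endpoints. Its completion is then a proper power, contrary to (A2).

If $c$ is closed, it is primitive by (A3). The two cone points of $L$ next to $Q_k$ then differ by one period of $c$, so they have the same sign. Parallel strands would give them opposite signs, so the strands part no later than there. Hence these two points are $Q_{k\pm j}$, and their sign is $s_k$. All cone points of $L$ therefore lie on one side of $c$. Every other cone point lies on the same side of $c$ as of $L$. So $c$ is the completion of the geodesic arc covered by $L$, contrary to (A3). \qed

\end{document}
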